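\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A complete criterion for energy stability]{A complete criterion for energy stability in cones and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of a positive radial solution of a semilinear equation in a spherical sector, under volume-preserving variations of the domain inside the cone. In every dimension $N\ge2$ we show that a nondegenerate solution with nonzero boundary slope gives a stable pair exactly when the positive Neumann spectrum of the cross-section avoids finitely many intervals determined by the solution. In particular, stability can hold although the first Neumann eigenvalue is smaller than $N-1$, which answers a question of Afonso, Iacopetti and Pacella. We prove that stability is equivalent to local minimality, with a sharp quadratic estimate, among arbitrary open sets. We also compute the third variation at the threshold $N-1$ and obtain the corresponding criterion in cylinders.
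\end{abstract}

\maketitle

\section{Introduction}

Let $\C\subset\R^N$, $N\ge2$, be a cone or a half-cylinder and let $f\in C^1(\R)$. In an open set $\Omega\subset\C$ of finite measure we look at the mixed problem
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{rcll}
-\Delta w&=&f(w)&\quad\text{in }\Omega,\\
w&=&0&\quad\text{on }\partial\Omega\cap\C,\\
\partial_\nu w&=&0&\quad\text{on }\partial\Omega\cap\partial\C.
\end{array}\right.
\end{equation}
By a solution we mean a bounded weak solution in the space $H(\Omega)$ of the functions in $H^1(\C)$ which vanish quasi-everywhere in $\C\setminus\Omega$. Its energy is
\[
J(w)=\int_\Omega\Big(\frac12|\nabla w|^2-F(w)\Big)dx,\qquad F(s)=\int_0^sf(\tau)\,d\tau.
\]
Afonso, Iacopetti and Pacella \cite{AIP} asked when a pair formed by a domain and a solution locally minimizes $J$ among pairs of the same volume, and studied the second variation at the most symmetric pairs.

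\medskip
We begin with the cone $\Sigma_D=\{rq: r>0,\ q\in D\}$ over a smooth domain $D\subset\mathbb S^{N-1}$. Let $0=\lambda_0(D)<\lambda_1(D)\le\dots$ be the Neumann eigenvalues of $D$, repeated according to multiplicity. A positive radial solution $u=u(r)$ of the Dirichlet problem in the unit ball $B_1$ solves \eqref{eq:pde} in the sector $\Omega_D=\Sigma_D\cap B_1$. It is \emph{nondegenerate} if $-\Delta-f'(u)$ has trivial kernel in $H(\Omega_D)$, and \emph{radially nondegenerate} if this kernel contains no nonzero radial function.

A nondegenerate $u$ continues to a locally unique solution $u_\varphi$ in $\Omega_\varphi=\{r<e^{\varphi(q)}\}$, for small $\varphi\in C^2(\overline D)$. The restriction $I$ of $\varphi\mapsto J(u_\varphi)$ to $\{|\Omega_\varphi|=|\Omega_D|\}$ is stationary at $0$. As in \cite{AIP}, the pair $(\Omega_D,u)$ is called \emph{stable} if $I''(0)[v,v]>0$ for all nonzero $v\in C^2(\overline D)$ of zero mean, and \emph{unstable} if $I''(0)[v,v]<0$ for some such $v$. Its \emph{index} is the maximal dimension of a space on which $I''(0)$ is negative definite.

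The answer involves the singular eigenvalue equation
\begin{equation}\label{eq:sing}
-z''-\frac{N-1}{r}z'-f'(u)z=\frac{\widehat\nu}{r^2}z\ \text{ in }(0,1),\qquad \int_0^1\big(r^{N-1}z'^2+r^{N-3}z^2\big)dr<\infty,
\end{equation}
for which we refer to \cite{AG,CPP}. Let $\widehat\nu_1$ be its first eigenvalue under the condition $z(1)=0$. Theorem 1.1 of \cite{AIP} states that, for $N\ge3$, the pair is stable if $\lambda_1(D)>N-1$ and unstable if $-\widehat\nu_1<\lambda_1(D)<N-1$. Whether $\widehat\nu_1$ has a real effect on stability is left there as an open problem. For the torsional energy \cite{IPW} and for the first eigenvalue \cite{A}, the inequality $\lambda_1(D)<N-1$ alone implies instability.

We decide stability in all the cases in which $I$ is defined. Put $c=-u'(1)\ge0$. The case $c=0$ is settled in Remark \ref{rem:c0}. For $c>0$ we consider, besides the Dirichlet condition, the Robin condition
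\begin{equation}\label{eq:robin}
z'(1)+\beta z(1)=0,\qquad \beta=-\frac{u''(1)}{u'(1)}.
\end{equation}

We also compare $(\Omega_D,u)$ with far more general pairs than graphs. A \emph{competitor} is a pair $(\Omega,w)$, where $\Omega\subset\C$ is any open set with $|\Omega|=|\Omega_D|$ and $w$ is any solution of \eqref{eq:pde} in $\Omega$. We call $(\Omega_D,u)$ a \emph{strong local minimizer} if for every $M>0$ there are $\delta,\kappa>0$ such that
\begin{equation}\label{eq:strong}
J(w)-J(u)\ge\kappa\Big(|\Omega\,\triangle\,\Omega_D|^2+\|w-u\|_{L^2(\C)}^2\Big)
\end{equation}
for all competitors with $\|w\|_\infty\le M$ and $\|w-u\|_{L^2(\C)}\le\delta$. Here $u$ is extended by zero.

\begin{theorem}\label{thm:cone}
Let $N\ge2$, $f\in C^1(\R)$, and let $u$ be a positive radial solution in $B_1$ with $u'(1)<0$. There are $k\ge1$ and numbers
\begin{equation}\label{eq:bands}
N-1=b_1>a_1>b_2>a_2>\dots>b_k>a_k\ge0
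\end{equation}
such that the $-b_i$ are the negative eigenvalues of \eqref{eq:sing} with the condition \eqref{eq:robin}, and the nonzero $-a_i$ are its negative eigenvalues $\widehat\nu_i$ with the condition $z(1)=0$.

Let $D$ be any smooth domain for which $u$ is nondegenerate. Then the index of $(\Omega_D,u)$ is the number of $j\ge1$ with $\lambda_j(D)\in\bigcup_i(a_i,b_i)$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $(\Omega_D,u)$ is stable;
\item no $\lambda_j(D)$ with $j\ge1$ belongs to $\bigcup_i[a_i,b_i]$;
\item $(\Omega_D,u)$ is a strong local minimizer.
\end{enumerate}
The power $2$ of $|\Omega\,\triangle\,\Omega_D|$ in \eqref{eq:strong} cannot be lowered.
\end{theorem}

\begin{remark}\label{rem:c0}
Hopf's lemma gives $u'(1)<0$ when $f(0)\ge0$, and this inequality is used in \cite{AIP} as well. It can fail if $f(0)<0$. For instance, if $\Psi$ is the first nonconstant radial Neumann eigenfunction of $B_1$, with eigenvalue $\mu$, take $f(s)=\mu(s-1)$ and $u=1-\Psi/\Psi(1)$. Proposition \ref{prop:second} shows that if $u$ is nondegenerate and $u'(1)=0$, then $I''(0)=0$ and $0$ is not a local minimum of $I$, whatever $D$ is.
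\end{remark}

The two statements of \cite[Theorem 1.1]{AIP} correspond to $\lambda_1(D)>b_1$ and $\lambda_1(D)\in(a_1,b_1)$. Even in the first case, (iii) goes beyond the positivity of $I''(0)$ obtained there. If $a_1=0$, stability is equivalent to $\lambda_1(D)>N-1$. Otherwise $\widehat\nu_1$ does affect stability, and the lower bound on $\lambda_1(D)$ in the instability result of \cite{AIP} is optimal.

\begin{theorem}\label{thm:role}
Let $N\ge3$ and let $u$ be radially nondegenerate, with $u'(1)<0$ and $\widehat\nu_1<0$. For every $\lambda\in(0,N-1)\setminus\bigcup_i[a_i,b_i]$, and in particular for every $\lambda$ slightly smaller than $-\widehat\nu_1$, there is a smooth domain $D$ with $\lambda_1(D)=\lambda$ such that $u$ is nondegenerate and $(\Omega_D,u)$ is stable.

For $f(s)=|s|^{p-1}s$ with $p>1$ subcritical, and any $N\ge2$, the assumptions on $u$ hold and $k=1$. Thus a nondegenerate pair is stable if and only if $D$ has no Neumann eigenvalue in $[-\widehat\nu_1,N-1]$.
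\end{theorem}

For the Lane--Emden problem with $N\ge3$ there are therefore locally minimizing pairs with $\lambda_1(D)$ arbitrarily small. These lie in the range $\lambda_1(D)<-\widehat\nu_1$, where $u$ has nonradial negative directions in the fixed sector \cite{CPP}. An explicit planar example of stability in this range is given in Remark \ref{rem:liouville}.

If $N-1$ is an eigenvalue of $D$, the pair is not stable, but it could still be a local minimizer. The next result shows that the third variation has the same sign for all nonlinearities, and that both behaviours occur when $\lambda_1(D)=N-1$.

\begin{theorem}\label{thm:third}
Let $N\ge2$ and let $u$ be radially nondegenerate, with $u'(1)<0$.
\begin{enumerate}[(i)]
\item Let $u$ be nondegenerate in $\Omega_D$, which is automatic if $\lambda_1(D)=N-1$, and let $\psi$ be a Neumann eigenfunction of $D$ with eigenvalue $N-1$. Along a volume-preserving curve $\varphi_t=t\psi+O(t^2)$ one has
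\[
I(\varphi_t)=I(0)-\frac{N^2-1}{12}\Big(\int_0^1r^{N-4}u'^2\,dr\Big)\Big(\int_D\psi^3\,d\sigma\Big)t^3+o(t^3).
\]
\item If $N\ge3$, there is a smooth $D$, independent of $f$ and $u$, such that $\lambda_1(D)=N-1$ and $0$ is not a local minimum of $I$.
\item If $D$ is a hemisphere, then for every $M$ there is $\delta>0$ such that $J(w)\ge J(u)$ for all competitors with $\|w\|_\infty\le M$ and $\|w-u\|_{L^2}\le\delta$.
\end{enumerate}
\end{theorem}

Our second setting is the half-cylinder $\Sigma_\omega=\omega\times(0,\infty)$ over a smooth bounded domain $\omega\subset\R^{N-1}$, with Neumann eigenvalues $\lambda_j(\omega)$. We take $\Omega_\omega=\omega\times(0,1)$ and a positive solution $u=u(x_N)$, and use the same terminology as above. The role of \eqref{eq:sing} is taken by
\begin{equation}\label{eq:reg}
-z''-f'(u)z=\alpha z\ \text{ in }(0,1),\qquad z'(0)=0,
\end{equation}
whose eigenvalues with $z(1)=0$ are denoted by $\alpha_1<\alpha_2<\dots$. The results of \cite{AIP} assume $\lambda_1(\omega)>-\alpha_1$, and the open problem mentioned above concerns this bound too. The Lane--Emden case with $p$ large or close to $1$ is studied in \cite{DMP}, and global minimality for the torsional energy in \cite{LW}.

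\begin{theorem}\label{thm:cyl}
Let $N\ge2$ and let $u$ be a positive one-dimensional solution with $u'(1)<0$. Let $-b_1<\dots<-b_k$ be the negative eigenvalues of \eqref{eq:reg} with the condition \eqref{eq:robin}, and put $a_i=\max\{-\alpha_i,0\}$. Then $k\ge1$ and $b_1>a_1>\dots>b_k>a_k\ge0$. Whenever $u$ is nondegenerate, the index formula and the equivalences of Theorem \ref{thm:cone} hold with $\omega$ in place of $D$.

For $f(s)=|s|^{p-1}s$, $p>1$, one has $k=1$ and $\alpha_1<0$. If moreover $N\ge3$, every number in $(0,-\alpha_1)$ equals $\lambda_1(\omega)$ for some $\omega$ such that $(\Omega_\omega,u)$ is stable.
\end{theorem}

For nondegenerate $u$, these theorems always decide stability and the validity of \eqref{eq:strong}. Local minimality without a quadratic estimate remains undecided only when the index is zero, some $\lambda_j$ equals some $b_i$, and Theorem \ref{thm:third} gives no information.

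Some comments on the proofs are in order. The formula for $I''(0)$ and the separation of variables come from \cite{IPW,AIP}. The Robin form associated with \eqref{eq:robin} is used in the bifurcation theory of overdetermined problems, see \cite{RSW}. We replace the positivity of the radial factors, on which \cite{AIP} relies, by the monotonicity of a Pr\"ufer angle. The second variation then turns out to change sign through a pole at each positive $a_i$.

Minimality is usually deduced from a positive second variation for smooth perturbations \cite{DL,FLM}. For the ball and the Faber--Krahn and Saint-Venant inequalities, arbitrary sets are reached in \cite{BDV,AKN} through free boundary regularity, and in \cite{GMR} by a level set method. The distance in \eqref{eq:strong} is the one used in \cite{AKN}. In our case the domain has edges and $u$ may be a saddle point of $J$. We use instead a classical field of extremals on each ray, outside a slightly smaller sector, and this requires no regularity of the competitors.

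Section \ref{sec:general} contains the arguments common to the two geometries. Theorems \ref{thm:cone}, \ref{thm:role} and \ref{thm:third} are proved in Section \ref{sec:cone}, and Theorem \ref{thm:cyl} in Section \ref{sec:cyl}.

\section{Semilinear elliptic problems in cones and cylinders}\label{sec:general}

We use coordinates $(r,q)\in(0,\infty)\times S$. In the cone, $S=D$, $x=rq$ and $n=N-1$. In the cylinder, $S=\omega$, $x=(q,r)$ and $n=0$. In both cases $dx=r^n\,dr\,d\sigma$. We write $\C_R=\{r<R\}$ and $\Omega_0=\C_1$, and fix an orthonormal basis $(\psi_j)_{j\ge0}$ of $L^2(S)$ of Neumann eigenfunctions, with eigenvalues $\lambda_j$. The sets $\C_R$ and $\{r>R\}$ satisfy the interior cone condition, so the Sobolev embeddings hold in both, and Rellich's theorem holds in $\C_R$.

The function $u\in C^2[0,1]$ is positive in $[0,1)$ and satisfies
\begin{equation}\label{eq:ode}
-u''-\frac nr u'=f(u),\qquad u'(0)=u(1)=0,\qquad u'(1)=-c.
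\end{equation}
If $c>0$, then $\beta=n-f(0)/c$. We only deal with solutions bounded by a fixed $M>\|u\|_\infty$. Modifying $f$ outside $[-M,M]$, we may thus assume that it has compact support.

\subsection{The energy functional and its second derivative}

Let $u$ be nondegenerate. For $\varphi\in C^2(\overline S)$ put $\xi_\varphi(r,q)=(e^{\varphi(q)}r,q)$, and for $y\in H(\Omega_0)$ put
\[
\mathcal J(\varphi,y)=J(y\circ\xi_\varphi^{-1})=\int_{\Omega_0}\Big(\frac12A_\varphi\nabla y\cdot\nabla y-F(y)e^{(n+1)\varphi}\Big)dx.
\]
The matrix $A_\varphi\in L^\infty$ depends smoothly on $\varphi$ and $A_0=\mathrm{Id}$, so $\mathcal J$ is of class $C^2$. As in \cite[Section 2]{AIP}, the implicit function theorem gives a $C^1$ map $\varphi\mapsto y_\varphi$ with $y_0=u$ and $\partial_y\mathcal J(\varphi,y_\varphi)=0$. In the weak sense,
\[
-\operatorname{div}\big(A_\varphi\nabla(y_\varphi-u)\big)=\operatorname{div}\big((A_\varphi-\mathrm{Id})\nabla u\big)+f(y_\varphi)e^{(n+1)\varphi}-f(u).
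\]
The data tend to zero in every $L^s$, $s<\infty$, as $\varphi\to0$. By Stampacchia's estimate $y_\varphi\to u$ uniformly, so $u_\varphi=y_\varphi\circ\xi_\varphi^{-1}$ solves \eqref{eq:pde} for the original $f$.

The function $T(\varphi)=J(u_\varphi)$ is $C^2$, because $T'(\varphi)=\partial_\varphi\mathcal J(\varphi,y_\varphi)$. Since $\partial_y^2\mathcal J(0,u)$ is invertible, for $(\varphi,y)$ near $(0,u)$ we have $\|y-y_\varphi\|\le C\|\partial_y\mathcal J(\varphi,y)\|$, and hence
\begin{equation}\label{eq:approx}
|\mathcal J(\varphi,y)-T(\varphi)|\le C\|\partial_y\mathcal J(\varphi,y)\|_{H(\Omega_0)^*}^2.
\end{equation}

For $R\le1$ let
\[
\K_R=\Big\{\phi\in H^1(\C_R):\int_{\C_R}\big(\nabla\phi\cdot\nabla\zeta-f'(u)\phi\zeta\big)dx=0\ \text{ for all }\zeta\in H(\C_R)\Big\},
\]
and, when $c>0$,
\[
Q(\phi)=\int_{\Omega_0}\big(|\nabla\phi|^2-f'(u)\phi^2\big)dx+\beta\int_S\phi(1,\cdot)^2\,d\sigma.
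\]
Part (i) below is the formula of \cite{AIP}. We give a proof which needs no regularity of $u_\varphi$ and also yields (ii).

\begin{prop}\label{prop:second}
Let $u$ be nondegenerate and let $\varphi_t=tv+O(t^2)$ be a smooth curve in $C^2(\overline S)$ with $|\Omega_{\varphi_t}|=|\Omega_0|$.
\begin{enumerate}[(i)]
\item If $c>0$, then $I(\varphi_t)=I(0)+\frac12Q(\phi_v)t^2+o(t^2)$, where $\phi_v$ is the element of $\K_1$ with $\phi_v(1,\cdot)=cv$.
\item If $c=0$, then $f(0)\ne0$ and $I(\varphi_t)=I(0)-\frac16f(0)^2t^3\int_Sv^3\,d\sigma+o(t^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bar u$ be the continuation of $u$ beyond $r=1$ as a solution of the differential equation. For $w\in H(\Omega_\varphi)$ put $z=w-\bar u$ in $\Omega_\varphi$. An integration by parts in $r$ gives
\begin{equation}\label{eq:identity}
J(w)+\frac{c^2}2|\Omega_\varphi|=\int_S\Phi(e^\varphi)\,d\sigma+\int_{\Omega_\varphi}\Big(\frac12|\nabla z|^2-F(\bar u+z)+F(\bar u)+f(\bar u)z\Big)dx,
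\end{equation}
where $\Phi(\rho)=\int_0^\rho\big(\frac12\bar u'^2-F(\bar u)+\frac{c^2}2\big)r^ndr-\rho^n\bar u(\rho)\bar u'(\rho)$. By \eqref{eq:ode},
\[
\Phi'(\rho)=\rho^n\Big(\frac{c^2-\bar u'^2}{2}+\bar uf(\bar u)-F(\bar u)\Big),\qquad\Phi'(1)=0,\qquad\Phi''(1)=c\,u''(1).
\]

(i) Take $w=u_{\varphi_t}$. Then $z\circ\xi_{\varphi_t}=y_{\varphi_t}-\bar u\circ\xi_{\varphi_t}=t\phi+o(t)$ in $H^1(\Omega_0)$, with $\phi(1,\cdot)=cv$. Both $y_{\varphi_t}$ and $\bar u\circ\xi_{\varphi_t}$ satisfy the transported equation against test functions in $H(\Omega_0)$. Subtracting and dividing by $t$, we find $\phi\in\K_1$. Since $\Phi''(1)=c^2\beta$, the claim follows from \eqref{eq:identity}.

(ii) If $f(0)=0$, uniqueness for the Cauchy problem at $r=1$ would give $u\equiv0$. Take $w=\bar u-\chi(r)\bar u(e^{\varphi_t})$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $1$. Then $z$ and $\nabla z$ are $O(t^2)$, so $I(\varphi_t)=J(w)+O(t^4)$ by \eqref{eq:approx}. We conclude from \eqref{eq:identity}, since $\Phi'(\rho)=-\frac12f(0)^2(\rho-1)^2+o((\rho-1)^2)$.
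\end{proof}

Such a curve exists for every $v$ of zero mean: add a suitable constant to $tv$. This proves the last assertion of Remark \ref{rem:c0}. \emph{From now on $c>0$.}

\subsection{Separation of variables}

Let $\lambda\ge0$. In the cylinder, let $h_\lambda$ solve \eqref{eq:reg} with $\alpha=-\lambda$ and $h_\lambda(0)=1$, and put $\gamma=0$, $y_\lambda=h_\lambda$. In the cone, let $\gamma\ge0$ satisfy $\gamma(\gamma+N-2)=\lambda$, and put $h_\lambda=r^\gamma y_\lambda$, where $y_\lambda$ solves the Volterra equation
\[
y(r)=1-\int_0^r\rho\int_0^1\tau^{2\gamma+N-1}f'(u(\tau\rho))\,y(\tau\rho)\,d\tau\,d\rho.
\]
Then $h_\lambda$ solves the differential equation in \eqref{eq:sing} with $\widehat\nu=-\lambda$. By reduction of order, every independent solution behaves at $0$ like $r^{2-N-\gamma}$, or like $\log r$ if $N=2$ and $\lambda=0$, and has $\int_0^1r^{N-1}z'^2dr=\infty$. In both geometries $y_\lambda(r)$ and $y_\lambda'(r)$ are continuous in $(r,\lambda)\in[0,1]\times[0,\infty)$. When $h_\lambda(1)\neq0$ we set
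\[
m(\lambda)=\frac{h_\lambda'(1)}{h_\lambda(1)}+\beta.
\]

\begin{lemma}\label{lem:diag}
The solution $u$ is nondegenerate if and only if $h_{\lambda_j}(1)\ne0$ for all $j\ge0$. In that case
\begin{equation}\label{eq:diag}
Q(\phi)=\sum_{j\ge0}m(\lambda_j)\Big(\int_S\phi(1,\cdot)\psi_j\,d\sigma\Big)^2\qquad\text{for all }\phi\in\K_1.
\end{equation}
\end{lemma}

\begin{proof}
The functions $e_j=h_{\lambda_j}(r)\psi_j(q)$ belong to $\K_1$; in the cone we use here that the vertex has zero capacity. Integration by parts gives $Q(e_j)=h_{\lambda_j}(1)\big(h_{\lambda_j}'(1)+\beta h_{\lambda_j}(1)\big)$.

The maps $\Pi_j\phi=\psi_j\int_S\phi(r,\cdot)\psi_j\,d\sigma$ are mutually orthogonal projections of $H^1(\Omega_0)$ whose sum is the identity. They preserve $H(\Omega_0)$ and are symmetric for each of the three terms of $Q$. So they preserve $\K_1$. For $\phi\in\K_1$, the radial factor of $\Pi_j\phi$ solves the same equation as $h_{\lambda_j}$. It has finite energy, and in the cylinder it satisfies the natural condition at $r=0$. Hence $\Pi_j\phi$ is a multiple of $e_j$, and both claims follow.
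\end{proof}

In particular, radial nondegeneracy means that $h_0(1)\ne0$. To find the sign of $m$, define a continuous angle $\Theta$ on $[0,1]\times[0,\infty)$ by
\[
\big(y_\lambda,\ y_\lambda'+(\gamma+\beta)y_\lambda\big)=\varrho\,(\sin\Theta,\cos\Theta),\qquad\varrho>0,\quad\Theta(0,\lambda)\in(0,\pi),
\]
and put $\vartheta(\lambda)=\Theta(1,\lambda)$. At $r=1$ the left-hand side is $(h_\lambda(1),h_\lambda'(1)+\beta h_\lambda(1))$. Thus $m=\cot\vartheta$.

\begin{lemma}\label{lem:angle}
The function $\vartheta$ is positive, continuous and strictly decreasing on $[0,\infty)$. If $h_\lambda$ has exactly $Z$ zeros in $(0,1)$, then $Z\pi<\vartheta(\lambda)\le(Z+1)\pi$.
\end{lemma}

\begin{proof}
At a zero of $y_\lambda$ we have $\partial_r\Theta=1$. So $\Theta(\cdot,\lambda)$ crosses the multiples of $\pi$ only upwards, which gives the bounds. For $\lambda,\mu>0$, Green's identity reads
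\[
\varrho(1,\lambda)\varrho(1,\mu)\sin\big(\vartheta(\mu)-\vartheta(\lambda)\big)=(h_\mu h_\lambda'-h_\lambda h_\mu')(1)=(\lambda-\mu)\int_0^1r^{N-3}h_\lambda h_\mu\,dr
\]
in the cone, since the boundary term at $0$ is $O(r^{N-2+\gamma(\lambda)+\gamma(\mu)})$. In the cylinder it holds without the weight. The integral is positive for $\lambda$ close to $\mu$. Therefore $\vartheta'(\mu)<0$ for every $\mu>0$.
\end{proof}

\begin{lemma}\label{lem:LE}
Let $f(s)=|s|^{p-1}s$ with $p>1$ and $(n-1)p<n+3$. Then $\pi<\vartheta(0)<3\pi/2$.
\end{lemma}

\begin{proof}
By scaling, $h_0$ is a positive multiple of $h=ru'+\frac2{p-1}u$. We have $h(1)=-c<0$ and $h'(1)+\beta h(1)=-\frac{p+1}{p-1}c<0$. By Lemma \ref{lem:angle} it suffices to show that $h$ has exactly one zero in $(0,1)$. The Pohozaev function $\mathcal P=r^{n+1}\big(u'^2+\frac2{p+1}u^{p+1}\big)+(n-1)r^nuu'$ vanishes at $0$, and $\mathcal P'=\big(\frac{2(n+1)}{p+1}-n+1\big)r^nu^{p+1}>0$. Hence
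\[
r^nu^2\Big(-\frac{ru'}u\Big)'=r^{n+1}(u'^2+u^{p+1})+(n-1)r^nuu'>\mathcal P>0.
\]
So $-ru'/u$ increases from $0$ to $+\infty$ and takes the value $2/(p-1)$ once.
\end{proof}

\subsection{From stability to local minimality}

We first construct the field of solutions of the differential equation which reach the value $0$ with slope $-c$. The one passing through the point $(r,s)$ will have slope $-V(r,s)$ there and will vanish at $X(r,s)$.

\begin{lemma}\label{lem:field}
There are $d>0$ and $C^1$ functions $V,X$ on $[\frac12,\infty)\times[0,d]$, with bounded first derivatives, such that $c/2\le V\le2c$,
\begin{equation}\label{eq:field}
V(r,0)=c,\qquad X(r,0)=r,\qquad V_r+\frac nrV=VV_s+f(s),\qquad X_r=VX_s,
\end{equation}
and $V(r,u(r))=-u'(r)$, $X(r,u(r))=1$ for all $r\le1$ close to $1$.
\end{lemma}

\begin{proof}
For $\xi\ge\frac14$ consider the system
\[
\rho_s=-\frac1v,\qquad v_s=\frac n\rho-\frac{f(s)}v,\qquad\rho(\xi,0)=\xi,\quad v(\xi,0)=c.
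\]
On $\{\rho\ge\frac18,\ \frac c2\le v\le2c\}$ the right-hand sides and their derivatives in $(\rho,v)$ are bounded. So, for some $d$ independent of $\xi$, the solution stays in this set for $0\le s\le d$, is $C^1$ in $(\xi,s)$ with bounded derivatives, and satisfies $\rho_\xi\ge\frac12$. Let $X(\cdot,s)$ be the inverse of $\rho(\cdot,s)$ and let $V(r,s)=v(X(r,s),s)$. Differentiating $X(\rho,s)=\xi$ and $V(\rho,s)=v$ in $s$ gives \eqref{eq:field}. For $\xi=1$ and small $s$ the solution is $\rho=u^{-1}(s)$, $v=-u'(\rho)$.
\end{proof}

Note that $V_s(1,0)=\beta$ and $X_s(1,0)=1/c$. We define
\[
W(r,s)=r^n\int_0^sV(r,\tau)\,d\tau,\qquad Y(r,s)=\int_r^{X(r,s)}\tau^n\,d\tau.
\]
From \eqref{eq:field} we get
\begin{equation}\label{eq:HJ}
r^{-n}W_r=\tfrac12V^2-\tfrac12c^2+F(s).
\end{equation}
After decreasing $d$ we may assume that
\begin{equation}\label{eq:small}
nd\le\frac c4,\qquad\sup_{|s|\le2d}|F(s)|+\sup|r^{-n}W_r|\le\frac{c^2}4.
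\end{equation}

In the next theorem the set $\mathcal Z$ will be empty, except in the case of the half-space. Orthogonality to $\mathcal Z$ is meant in $L^2(\C_{1/2})$.

\begin{theorem}\label{thm:min}
Let $\mathcal Z\subset L^2(\C_{1/2})$. Assume that $Q(\phi)>0$ for every nonzero $\phi\in\K_1$ with $\int_S\phi(1,\cdot)\,d\sigma=0$ and $\phi\perp\mathcal Z$. Then for every $M$ there are $\delta,\kappa>0$ such that
\[
J(w)-J(u)\ge\kappa\big(|\Omega\,\triangle\,\Omega_0|^2+\|w-u\|_{L^2}^2\big)
\]
for all competitors with $\|w\|_\infty\le M$, $\|w-u\|_{L^2}\le\delta$ and $w-u\perp\mathcal Z$.
\end{theorem}

\begin{proof}
We only consider radii $R<1$ so close to $1$ that, on $[R,1]$, we have $u<d$, $X_s(r,u(r))\ge1/(2c)$, and the last assertion of Lemma \ref{lem:field} holds. Put
\[
Q_R(\phi)=\int_{\C_R}\big(|\nabla\phi|^2-f'(u)\phi^2\big)dx+R^nV_s(R,u(R))\int_S\phi(R,\cdot)^2\,d\sigma.
\]

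\smallskip\noindent\emph{Step 1: positivity in a smaller domain.} There is $A>0$ such that, for all $R$ close to $1$,
\begin{equation}\label{eq:coerc}
Q_R(\phi)+A\Big(\int_S\phi(R,\cdot)\,d\sigma\Big)^2>0\qquad\text{if }0\ne\phi\in\K_R,\ \phi\perp\mathcal Z.
\end{equation}
Otherwise \eqref{eq:coerc} fails for some $A_l\to\infty$, $R_l\to1$ and $\phi_l$ of unit $H^1$ norm. A subsequence of $\phi_l(R_lr,q)$ converges weakly in $H^1(\Omega_0)$ to some $\phi\in\K_1$ with $\phi\perp\mathcal Z$, $\int_S\phi(1,\cdot)\,d\sigma=0$ and $Q(\phi)\le0$. So $\phi=0$. The lower order terms are compact, hence $Q_{R_l}(\phi_l)\to1$, which is a contradiction.

\smallskip
We fix such an $R$; one more smallness condition on $1-R$ is imposed in Step 5. If the theorem is false, there are competitors $(\Omega_l,w_l)$ with $|w_l|\le M$, $w_l-u\perp\mathcal Z$, $w_l\to u$ in $L^2$ and
\begin{equation}\label{eq:contra}
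J(w_l)-J(u)<\frac1l\big(|\Omega_l\,\triangle\,\Omega_0|^2+\|w_l-u\|_{L^2}^2\big).
\end{equation}
We omit the index $l$. Limits and the symbol $o$ refer to $l\to\infty$, and constants do not depend on $l$. By \eqref{eq:contra}, $w$ is bounded in $H^1(\C)$. So $z=w-u$ tends to $0$ also in $L^2(\{r=R\})$. Set
\begin{gather*}
g=\min\{w^+,d\},\qquad G_1=\Omega\cap\{r>R,\ 0<w<d\},\qquad G_2=(\Omega\cap\{r>R\})\setminus G_1,\\
\eta=|w_r+V(r,w)|\ \text{ on }G_1,\qquad\eta=1\ \text{ on }G_2,\qquad\eta=0\ \text{ elsewhere},\\
\E=\int_\C\eta^2\,dx+\int_{G_2}|\nabla w|^2\,dx,\qquad\eps^2=\|z\|_{H^1(\C_R)}^2+\E.
\end{gather*}
In $\{r>R\}$ we have $g_r=w_r\mathbf 1_{G_1}$ almost everywhere. Since $|\Omega|<\infty$, for almost every $q$ the functions $r^ng$, $r^ng^2$, $W(r,g)$ and $Y(r,g)$ belong to $W^{1,1}(R,\infty)$. Their derivatives can thus be integrated along rays with no term at infinity.

\smallskip\noindent\emph{Step 2: $\eps$ controls the distance.} We claim that
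\begin{equation}\label{eq:dist}
|\Omega\,\triangle\,\Omega_0|+\|w-u\|_{L^2(\C)}\le C\eps.
\end{equation}
For $R<r<1$ we have $\partial_r|g-u|\le C(\eta+|g-u|)$. On $G_1$ this follows from $u'=-V(r,u)$, on $G_2$ from $\eta=1$, and outside $\Omega$ from $u'<0$. Since $|g-u|\le|z|$ at $r=R$, Gronwall's lemma gives
\[
\int_S\sup_{R\le r\le1}|g-u|^2\,d\sigma\le C\eps^2.
\]
In particular $\|g(1,\cdot)\|_{L^2(S)}\le C\eps$. For $r>1$, the bounds $V\ge c/2$ and \eqref{eq:small} give
\[
g_r+\frac nrg\le C\eta-\frac c4\mathbf 1_\Omega.
\]
We integrate this over $\{r>1\}$, first as it stands and then after multiplication by $2g$:
\[
\frac c4|\Omega\setminus\Omega_0|\le\int_Sg(1,\cdot)\,d\sigma+C\int_\C\eta\,dx,\qquad
\frac c2\int_{r>1}g\,dx\le\int_Sg(1,\cdot)^2d\sigma+C\int_{r>1}g\eta\,dx.
\]
The first inequality gives $|\Omega\,\triangle\,\Omega_0|=2|\Omega\setminus\Omega_0|\le C\eps$. The second, with $g^2\le dg$ and Young's inequality, gives $\int_{r>1}g^2dx\le C\eps^2$. As $|w-g|\le M\mathbf 1_{G_2}$ for $r>R$, we obtain \eqref{eq:dist}. Together with \eqref{eq:contra}, it shows that $\eps>0$ and $J(w)-J(u)\le o(\eps^2)$.

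\smallskip\noindent\emph{Step 3: a lower bound for the energy.} We use the following consequence of the H\"older and Sobolev inequalities. If functions $\chi_l$ are uniformly bounded and tend to $0$ in $L^1$, then
\begin{equation}\label{eq:holder}
\int|\chi_l|\,\zeta^2\le o(1)\,\|\zeta\|_{H^1}^2\qquad\text{uniformly in }\zeta.
\end{equation}
This holds in $\C_R$, in $\{r>R\}$, and for traces on $\{r=R\}$.

In $\{r>R\}$ define
\[
L=\Big(\frac12|\nabla w|^2-F(w)+\frac{c^2}2\Big)\mathbf 1_\Omega+r^{-n}\partial_r\big[W(r,g)\big].
\]
Outside $\Omega$ we have $L=0$. On $G_1$, \eqref{eq:HJ} gives $L=\frac12|\nabla w|^2+Vw_r+\frac12V^2\ge\frac12\eta^2$. On $G_2$, \eqref{eq:small} gives $L\ge\frac12|\nabla w|^2+\frac{c^2}4-C\mathbf 1_{\{|w|>2d\}}$. The measure of $\{r>R,\ |w|>2d\}$ tends to zero. Applying \eqref{eq:holder} to its indicator function and to $\zeta=(|w|-d)^+$, which is supported in $G_2$, we see that this measure is $o(1)\E$. Hence
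\[
\int_{r>R}L\,dx\ge(c_0-o(1))\E,\qquad c_0=\min\{\tfrac12,\tfrac14c^2\}.
\]
For the pair $(\Omega_0,u)$ the corresponding function $L$ vanishes identically. Since $|\Omega|=|\Omega_0|$, it follows that
\begin{align*}
J(w)-J(u)={}&\int_{\C_R}\Big(\frac12|\nabla z|^2+\nabla u\cdot\nabla z-F(u+z)+F(u)\Big)dx-\frac{c^2}2|\C_R\setminus\Omega|\\
&+\int_S\big(W(R,g(R,\cdot))-W(R,u(R))\big)d\sigma+\int_{r>R}L\,dx.
\end{align*}
On $\C_R\setminus\Omega$ we have $|z|=u\ge\min_{[0,R]}u>0$. So $|\C_R\setminus\Omega|\to0$, and then $|\C_R\setminus\Omega|=o(\eps^2)$ by \eqref{eq:holder}.

We expand $F$ and $W$ to second order in $z$, recalling that $0<u(R)<d$. The remainders have the form $\chi_lz^2$ with $\chi_l$ as in \eqref{eq:holder}. The linear terms cancel, because
\[
\int_{\C_R}\big(\nabla u\cdot\nabla z-f(u)z\big)dx=R^nu'(R)\int_Sz(R,\cdot)\,d\sigma,\qquad W_s(R,u(R))=-R^nu'(R).
\]
With Step 2 we conclude that
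\begin{equation}\label{eq:lower}
Q_R(z)+2c_0\E\le o(\eps^2).
\end{equation}
The lower order terms of $Q_R(z)$ tend to zero, so \eqref{eq:lower} also gives $\eps\to0$.

\smallskip\noindent\emph{Step 4: the volume constraint.} By \eqref{eq:field}, on $G_1$ we have
\[
r^{-n}\partial_r\big[Y(r,g)\big]=(X/r)^nX_s\,(w_r+V)-1.
\]
The left-hand side is bounded on $G_2$ and vanishes outside $\Omega$. So $|r^{-n}\partial_r[Y(r,g)]+\mathbf 1_\Omega|\le C_1\eta$ in $\{r>R\}$, with $C_1$ independent of $R$. Integration gives
\[
\Big|\,|\Omega\setminus\C_R|-\int_SY(R,g(R,\cdot))\,d\sigma\Big|\le C_1|\Omega\setminus\C_R|^{1/2}\E^{1/2}.
\]
Here $|\Omega\setminus\C_R|=|\Omega_0\setminus\C_R|+o(\eps^2)$, and $|\Omega_0\setminus\C_R|=\int_SY(R,u(R))\,d\sigma\le(1-R)\sigma(S)$. We expand $Y$ to first order and use $Y_s(R,u(R))\ge1/(2c)$. This gives
\begin{equation}\label{eq:vol}
\Big|\int_Sz(R,\cdot)\,d\sigma\Big|\le C_2\sqrt{(1-R)\E}+o(\eps),
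\end{equation}
where $C_2$ depends neither on $R$ nor on the sequence.

\smallskip\noindent\emph{Step 5: conclusion.} We may suppose that $R$ was fixed with $AC_2^2(1-R)\le c_0$. Along a subsequence, $z/\eps\rightharpoonup\phi$ in $H^1(\C_R)$, $\E/\eps^2\to e_1$ and $\|\nabla(z/\eps-\phi)\|_{L^2(\C_R)}^2\to e_2$. Then $\phi\perp\mathcal Z$ and
\begin{equation}\label{eq:one}
\|\phi\|_{H^1(\C_R)}^2+e_1+e_2=1.
\end{equation}
Let $\zeta\in H(\C_R)\cap W^{1,\infty}$. The function $w\zeta/u=\zeta+z\zeta/u$, extended by zero for $r\ge R$, lies in both $H(\Omega)$ and $H(\Omega_0)$. We test the equations of $w$ and $u$ with it and subtract:
\[
\int_{\C_R}\big(\nabla z\cdot\nabla\zeta-(f(u+z)-f(u))\zeta\big)dx=O(\eps^2).
\]
Dividing by $\eps$ and using the density of such $\zeta$, we find $\phi\in\K_R$. Finally, \eqref{eq:lower} and \eqref{eq:vol} give
\[
Q_R(\phi)+A\Big(\int_S\phi(R,\cdot)\,d\sigma\Big)^2+c_0e_1+e_2\le0.
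\]
By \eqref{eq:coerc}, $\phi=0$ and $e_1=e_2=0$. This contradicts \eqref{eq:one}.
\end{proof}

\begin{cor}\label{cor:general}
Let $u$ be nondegenerate. The index of $(\Omega_0,u)$ is the number of $j\ge1$ with $m(\lambda_j)<0$. Stability, strong local minimality, and the condition that $m(\lambda_j)>0$ for all $j\ge1$ are equivalent.
\end{cor}

\begin{proof}
By Proposition \ref{prop:second} and Lemma \ref{lem:diag}, for $v$ of zero mean,
\[
I''(0)[v,v]=c^2\sum_{j\ge1}m(\lambda_j)\Big(\int_Sv\psi_j\,d\sigma\Big)^2.
\]
Since $\psi_j\in C^2(\overline S)$, this gives the index and the characterization of stability. If $m(\lambda_j)>0$ for all $j\ge1$, then \eqref{eq:diag} and nondegeneracy show that Theorem \ref{thm:min} applies with $\mathcal Z=\emptyset$.

Conversely, along the curves of Proposition \ref{prop:second} the pairs $(\Omega_{\varphi_t},u_{\varphi_t})$ are uniformly bounded competitors converging to $(\Omega_0,u)$, and $|\Omega_{\varphi_t}\triangle\,\Omega_0|=|t|\,\|v\|_{L^1}+o(t)$. So strong local minimality implies $I''(0)[v,v]\ge2\kappa\|v\|_{L^1}^2$.
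\end{proof}

Along the same curves the energy changes by $O(t^2)$. Hence the power of the symmetric difference in \eqref{eq:strong} is optimal.

\section{The case of the cone}\label{sec:cone}

\subsection{Stability of $(\Omega_D,u)$}

It remains to locate the sign changes of $m$. We use the theorem of Gidas, Ni and Nirenberg \cite{GNN}: for $f\in C^1$, a positive $C^2(\overline B_1)$ solution of the Dirichlet problem in $B_1$ is radial and satisfies $u'<0$ in $(0,1)$.

\subsection*{Proof of Theorem \ref{thm:cone}}
Differentiating \eqref{eq:ode}, we see that $u'$ solves \eqref{eq:sing} with $\widehat\nu=-(N-1)$. So $h_{N-1}$ is a multiple of $u'$. It has no zero in $(0,1]$ and satisfies \eqref{eq:robin}. By Lemma \ref{lem:angle}, $\vartheta(N-1)=\pi/2$.

Let $k\ge1$ be the number of integers $i\ge1$ with $(i-\frac12)\pi<\vartheta(0)$. For $1\le i\le k$ define $a_i,b_i$ by
\begin{equation}\label{eq:ab}
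\vartheta(b_i)=(i-\tfrac12)\pi,\qquad\vartheta(a_i)=\min\{i\pi,\vartheta(0)\}.
\end{equation}
Lemma \ref{lem:angle} gives \eqref{eq:bands}. For $\lambda>0$, the number $-\lambda$ is a Dirichlet eigenvalue of \eqref{eq:sing} exactly when $\sin\vartheta(\lambda)=0$, and a Robin eigenvalue exactly when $\cos\vartheta(\lambda)=0$. This identifies the $a_i$ and the $b_i$.

On $(0,\infty)$ the function $m=\cot\vartheta$ is negative in $\bigcup_i(a_i,b_i)$, vanishes at the $b_i$, and is positive outside $\bigcup_i[a_i,b_i]$. By nondegeneracy no $\lambda_j$ with $j\ge1$ equals an $a_i$. The theorem now follows from Corollary \ref{cor:general} and the comment after it.
\qed

\subsection{Stable sectors with $\lambda_1(D)<-\widehat\nu_1$}

We use an asymmetric version of the classical dumbbell.

\begin{lemma}\label{lem:dumbbell}
Let $N\ge3$ and $0<\lambda<\Lambda$. There is a smooth domain $D\subset\mathbb S^{N-1}$ with $\lambda_1(D)=\lambda$, $\lambda_2(D)>\Lambda$ and $\int_D\psi_1^3\,d\sigma\ne0$. There is also a smooth bounded domain in $\R^{N-1}$ with these properties.
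\end{lemma}

\begin{proof}
Write $y=(y_1,y')\in\R^{N-1}$. Choose convex open sets $K^\pm\subset\{|y|<\frac12\}$ of different volumes, which coincide with $\{|y'|<\pm y_1\}$ near the origin and are smooth elsewhere. For small $\eps>0$, join the convex sets $(K^\pm\mp(\eps,0))\cap\{\pm y_1>0\}$ along their common face. The resulting neck is $\{|y'|<\eps+|y_1|\}$. Replace it by $\{|y'|<\eps\rho(y_1/\eps)\}$, where $\rho>0$ is a fixed smooth function with $\rho(s)=1+|s|$ for $|s|\ge1$.

We obtain a smooth domain $U_\eps$. Its halves $U_\eps^\pm=U_\eps\cap\{\pm y_1>0\}$ are uniformly bi-Lipschitz images of convex sets of bounded diameter. So the Poincar\'e inequality holds on each half with a constant independent of $\eps$.

For $0<t\le1$ let $D_{\eps,t}=\exp(tU_\eps)$, where $\exp$ is the exponential map at a point of the sphere. Then $\lambda_j(D_{\eps,t})=t^{-2}\mu_j(\eps,t)$, where $\mu_j(\eps,t)$ are the Neumann eigenvalues of $U_\eps$ in the rescaled pull-back metric. These metrics are uniformly equivalent to the Euclidean one and converge to it as $t\to0$. The two Poincar\'e inequalities give $\mu_2(\eps,t)\ge c_1>0$. Since $N-1\ge2$, a point has zero capacity. Cutting off the indicator functions of the two halves near the origin, we get $\mu_1(\eps,t)\to0$ as $\eps\to0$, uniformly in $t$.

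For small $\eps$, the continuous function $t^{-2}\mu_1(\eps,t)$ is smaller than $\lambda$ at $t=1$ and diverges as $t\to0$. So it equals $\lambda$ at some $t_\eps$. As $\eps\to0$ we have $t_\eps\to0$, and thus $\lambda_2(D_{\eps,t_\eps})\to\infty$.

Let $\psi$ be the normalized eigenfunction on $U_\eps$ for $\mu_1=\mu_1(\eps,t_\eps)$. Testing its equation with $\psi^3$ gives $\int|\nabla(\psi^2)|^2=\frac43\mu_1\int\psi^4$. The Poincar\'e inequalities, applied to $\psi^2$, then bound $\psi$ in $L^4$. Applied to $\psi$, they show that along a subsequence $\|\psi-s_\pm\|_{L^2(U_\eps^\pm)}\to0$ for two constants $s_\pm$. By interpolation the same holds in $L^3$. Moreover $s_+|K^+|+s_-|K^-|=0$ and $s_+^2|K^+|+s_-^2|K^-|=1$. Since $|K^+|\ne|K^-|$, we obtain
\[
\int\psi^3\to s_+|K^+|\,(s_+^2-s_-^2)\ne0.
\]
In the Euclidean case we use $tU_\eps$ in place of $D_{\eps,t}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:role}}
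Take $D$ from Lemma \ref{lem:dumbbell} with $\Lambda=N-1$. No $\lambda_j(D)$ with $j\ge1$ lies in $\bigcup_i[a_i,b_i]$, and $h_0(1)\ne0$. So $u$ is nondegenerate by Lemma \ref{lem:diag}, and the pair is stable by Theorem \ref{thm:cone}.

For the Lane--Emden nonlinearity, $c>0$ by Hopf's lemma and $\vartheta(0)\in(\pi,3\pi/2)$ by Lemma \ref{lem:LE}. Hence $h_0(1)\ne0$, and \eqref{eq:ab} gives $k=1$ and $a_1>0$.
\qed

\begin{remark}\label{rem:liouville}
Let $N=2$, $\tau>1$, and
\[
f(s)=\frac{8\tau}{(1+\tau)^2}e^s,\qquad u(r)=2\log\frac{1+\tau}{1+\tau r^2}.
\]
Then $\beta=\frac{\tau-1}{\tau+1}$, and $h_\lambda$ is a multiple of $r^{\sqrt\lambda}\big(\sqrt\lambda+\frac{1-\tau r^2}{1+\tau r^2}\big)$. Consequently
\[
m(\lambda)=\frac{\lambda-1}{\sqrt\lambda-\beta}.
\]
A sector of opening $\theta\in(0,2\pi)$ has $\sqrt{\lambda_j}=j\pi/\theta$. It is therefore stable exactly when $\theta<\pi$ or $\theta>\pi/\beta$. For $\tau>3$ the second range is nonempty and consists of nonconvex sectors.
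\end{remark}

\subsection{The threshold $N-1$}

If $\psi$ has eigenvalue $N-1$, then $\ell=r\psi(q)$ is harmonic in $\Sigma_D$ and satisfies the Neumann condition. We deform $u$ by the formula which would describe a translation if $\ell$ were linear.

\subsection*{Proof of Theorem \ref{thm:third}}
If $\lambda_1(D)=N-1$, then $\lambda_j(D)>a_1$ for all $j\ge1$, so $u$ is nondegenerate by Lemma \ref{lem:diag}.

(i) Write $u(r)=U(r^2/2)$. From $U'(s)=-\int_0^1\tau^{N-1}f(U(\tau^2s))\,d\tau$ we see that $U\in C^2[0,\frac12]$. Extend $U$ to $s<0$ by its Taylor polynomial of degree two. The function
\[
e(s)=2sU''(s)+NU'(s)+f(U(s))
\]
vanishes on $[0,\frac12]$ and is $O(|s|)$ as $s\to0^-$. Put
\[
s_t=\tfrac12\big(r^2-2t\ell+\mu(t)\big),\qquad e^{\varphi_t}=\rho_t=t\psi+\sqrt{1-\mu(t)+t^2\psi^2},
\]
so that $\Omega_{\varphi_t}=\{s_t<\frac12\}$. The smooth function $\mu$, with $\mu(0)=0$, is determined by $|\Omega_{\varphi_t}|=|\Omega_D|$ and the implicit function theorem. Since $\int_D\psi\,d\sigma=0$, we have $\mu'(0)=0$.

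Let $w_t=U(s_t)$ in $\Omega_{\varphi_t}$. It has bounded gradient and satisfies both boundary conditions in \eqref{eq:pde}. Set $P=|\nabla\ell|^2=\psi^2+|\nabla_{\mathbb S^{N-1}}\psi|^2$ and $g_t=t^2P-\mu(t)=O(t^2)$. Since $x\cdot\nabla\ell=\ell$, we have $|\nabla s_t|^2=2s_t+g_t$ and $\Delta s_t=N$. Therefore
\[
\Delta w_t+f(w_t)=g_tU''(s_t)+e(s_t),\qquad|\nabla w_t|^2=c^2(1+g_t)\ \text{ on }\{r=\rho_t\}.
\]
The term $e(s_t)$ is $O(t^2)$ and is supported in $\{r\le C|t|\}$. The whole residual is $O(t^2)$, so \eqref{eq:approx} gives $I(\varphi_t)=J(w_t)+O(t^4)$.

Differentiating in $t$ and integrating by parts, we find
\[
\frac d{dt}J(w_t)=-\int_{\Omega_{\varphi_t}}\big(\Delta w_t+f(w_t)\big)\,\partial_tw_t\,dx-\frac12\int_D|\nabla w_t(\rho_tq)|^2\rho_t^{N-1}\partial_t\rho_t\,d\sigma.
\]
Here $\partial_tw_t=-r\psi U'(r^2/2)+O(t)$, $\partial_t\rho_t=\psi+O(t)$ and $\int_D\rho_t^{N-1}\partial_t\rho_t\,d\sigma=0$. Hence
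\[
\frac d{dt}J(w_t)=t^2\Big(\int_0^1r^N(U'U'')(r^2/2)\,dr-\frac{c^2}2\Big)\int_DP\psi\,d\sigma+o(t^2).
\]
As $U'(r^2/2)=u'/r$, the bracket equals
\[
\frac12\int_0^1r^{N-1}\big((u'/r)^2\big)'dr-\frac{c^2}2=-\frac{N-1}2\int_0^1r^{N-4}u'^2\,dr.
\]
Testing the equation of $\psi$ with $\psi^2$ gives $\int_DP\psi\,d\sigma=\frac{N+1}2\int_D\psi^3\,d\sigma$. Integration in $t$ proves (i).

(ii) Apply (i) to the domain given by Lemma \ref{lem:dumbbell} with $\lambda=N-1$.

(iii) Let $\C=\{x_N>0\}$. Then $\lambda_1(D)=N-1$, with eigenfunctions $q_1,\dots,q_{N-1}$. By \eqref{eq:diag}, $Q$ is nonnegative on the elements of $\K_1$ whose trace has zero mean, and vanishes there only on the span of $\partial_1u,\dots,\partial_{N-1}u$. So Theorem \ref{thm:min} applies with $\mathcal Z=\{\partial_iu|_{\C_{1/2}}:i<N\}$.

For $a\in\R^{N-1}\times\{0\}$, consider the map with components
\[
\int_{\C_{1/2}}\big(w(x+a)-u(x)\big)\,\partial_iu(x)\,dx,\qquad i<N.
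\]
For $w=u$ it vanishes at $a=0$ and has invertible differential there. For general $w$ it is continuous and differs from the former map by at most $C\|w-u\|_{L^2}$. If $\|w-u\|_{L^2}$ is small, Brouwer's theorem gives a zero with $|a|\le C\|w-u\|_{L^2}$. Theorem \ref{thm:min} applies to the translated competitor, which has the same energy.
\qed

\section{The case of the cylinder}\label{sec:cyl}

In the cylinder $u'$ does not satisfy the Neumann condition at $r=0$, and the threshold $b_1$ depends on $u$. We only have to show that it is positive; compare \cite{RSW}.

\subsection*{Proof of Theorem \ref{thm:cyl}}
If $u'$ vanished at some $r_0\in(0,1)$, then $u$ would be even about both $0$ and $r_0$, hence periodic and positive. So $u'<0$ in $(0,1)$. As $u$ is not constant, it follows that $u''(0)<0$.

The functions $h_0$ and $u'$ solve the same linear equation, so their Wronskian $h_0u''-h_0'u'$ is constant. Comparing its values at $1$ and $0$, we get
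\[
c\,\big(h_0'(1)+\beta h_0(1)\big)=u''(0)<0.
\]
Thus $\cos\vartheta(0)<0$, and $\vartheta(0)>\pi/2$. On the other hand, if $\lambda-\max f'(u)=\tau^2>0$, Sturm comparison with $\cosh(\tau r)$ gives $h_\lambda>0$ and $m(\lambda)\ge\tau\tanh\tau+\beta$. So $\vartheta(\lambda)<\pi/2$ for large $\lambda$.

We can now define $k\ge1$, $a_i$ and $b_i$ by \eqref{eq:ab} and conclude from Corollary \ref{cor:general}, exactly as in the proof of Theorem \ref{thm:cone}. The assertions on the Lane--Emden nonlinearity follow from Lemma \ref{lem:LE} with $n=0$, from Lemma \ref{lem:dumbbell} with $\Lambda=b_1$, and from Lemma \ref{lem:diag}.
\qed

\begin{remark}
For $f\equiv1$ we have $m(\lambda)=\sqrt\lambda\tanh\sqrt\lambda-1$, which gives back \cite[Theorem 1.3]{AIP}.

For $f(s)=s^3$ put $u_0=u(0)$. Using $2u'^2=u_0^4-u^4$, one checks that $u\sqrt{u^2+u_0^2}$ and $u^2+u_0^2/\sqrt3$ solve \eqref{eq:reg} with $\alpha=-\frac32u_0^2$ and $\alpha=-\sqrt3\,u_0^2$, respectively. They are the first Dirichlet and Robin eigenfunctions, since here $\beta=0$. So a nondegenerate pair is stable exactly when no $\lambda_j(\omega)$ lies in
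\[
\big[\tfrac32u_0^2,\ \sqrt3\,u_0^2\big].
\]
The sufficient condition of \cite[Theorem 1.4]{AIP} reads $\lambda_1(\omega)>3u_0^2$ in this case.
\end{remark}

\end{document}
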